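\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage[fleqn]{amsmath}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Rows and Diagonals for \\ Two-Message Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Private information retrieval (PIR) lets a user fetch a message from $N$ replicated databases while hiding from each database which message is wanted. Sun and Jafar proved that with two messages the least possible download is $1+\frac1N$ times the message size. We give a short, self-contained proof in which both bounds come from an $N\times N$ array of answers whose rows retrieve the first message and whose diagonal retrieves the second. Every private scheme generates such an array, so $N$ downloads must pay for the first message $N$ times and for the second message once. An explicit array meets this count with equality.
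\end{abstract}

\section{Introduction}

The download cost of PIR with two messages was determined by Sun and Jafar \cite{BIA}, who arrived at it through blind interference alignment. Their result has since been generalized and reproved several times. In this paper we reduce it to one observation: $N$ retrievals of one message can be arranged to contain a retrieval of the other.

\subsection{Private Information Retrieval}

In the PIR problem of Chor, Goldreich, Kushilevitz and Sudan \cite{CGKS}, the same $K$ messages are held by $N$ databases that do not talk to each other. A user sends one query to each database and must recover a message of their choice from the answers. No single query may carry information about that choice. For long messages, the relevant cost is the amount downloaded per unit of message. The main theorem of \cite{BIA} states that for $K=2$ the best cost is $1+\frac1N$. The value for all $K$ was found in \cite{Capacity}.

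\subsection{Earlier Proofs}

The converse in \cite{BIA} symmetrizes a scheme over all $N!$ orderings of the databases, and then compares two retrievals that share one query. Symmetrization is avoided in \cite[Lemmas 5 and 6]{Capacity}, where the information downloaded about the undesired messages is bounded once from above and once from below. The most compact versions of the lower estimate that we know are \cite[Lemma 2]{GZT} and \cite[Lemma 1]{Tian}. They pass from the full download to a single answer, remove the other queries from the conditioning by a Markov chain, change the desired index by privacy, restore the conditioning by a second Markov chain, and recombine the answers. A different converse, for locally decodable codes and for PIR with answers all of one size, uses an $N$-ary tree of decoding sets \cite{LDC}.

For achievability, \cite{BIA} translates a wireless scheme with $N^2-N$ symbols per message. For two messages, the scheme of \cite{Length} needs only $N$ symbols, which it shuffles by two random permutations. The scheme of \cite{TSC} needs $N-1$ symbols and uses queries modulo $N$. It has a dummy symbol and answers of variable length, and it is optimal in expected length.

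\subsection{Overview of Contribution}

Both halves of our proof use the following dictionary.

\begin{center}
\begin{tabular}{c|c}
Array & PIR\\ \hline
Column & Database\\
Row & Retrieval of $W_1$\\
Diagonal & Retrieval of $W_2$
\end{tabular}
\end{center}

For the converse, privacy is used only to build a random array of this kind, before any entropy is computed. The bound is then a single chain of four steps. It needs no symmetrization, no Markov chain, no change of index inside an entropy, and no separate interference lemmas. For achievability, we write down one array and let the user read a random row or a random diagonal.

What we contribute is this shorter route, and it has clear antecedents. Letting two retrievals share a query is the idea of \cite{BIA}. Our array is the depth-two case of the tree in \cite{LDC}, drawn at random so that answers of unequal and random sizes need no extra argument. The entropy inequalities applied to it are the standard ones that also underlie \cite{Capacity}. Our scheme is the two-message scheme of \cite{Length}, with its permutations replaced by one cyclic shift in the manner of \cite{TSC}. Cyclically shifted sums of two messages also appear in \cite{Joint}. No result from these papers is used in the proof.

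\section{System model}\label{sec:model}

We use the model of \cite{BIA} with $K=2$, and index the databases by $\mathbb{Z}_N=\{0,\dots,N-1\}$. The messages $W_1,W_2$ are independent discrete random variables with
\begin{equation}
H(W_1)=H(W_2)=L,\qquad 0<L<\infty .
\end{equation}
To obtain $W_i$, the user draws queries $Q^{[i]}=(Q^{[i]}_j)_{j\in\mathbb{Z}_N}$, of finite support and independent of $(W_1,W_2)$. Database $j$ sees only its query and the messages, and replies with
\begin{equation}
A_j^{[i]}=f_j(Q_j^{[i]},W_1,W_2)
\end{equation}
for a fixed function $f_j$. Write $A^{[i]}=(A_j^{[i]})_{j\in\mathbb{Z}_N}$. A PIR scheme must satisfy
\begin{align}
&\mbox{[Correctness]} && H(W_i\mid A^{[i]},Q^{[i]})=0, && i=1,2, \label{corr}\\
&\mbox{[Privacy]} && Q_j^{[1]}\mbox{ and }Q_j^{[2]}\mbox{ have the same law}, && j\in\mathbb{Z}_N. \label{priv}
\end{align}
Condition (\ref{priv}) says that each query is independent of the desired index. The download and the download cost are
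\begin{equation}
D=\sum_{j\in\mathbb{Z}_N}H(A_j^{[i]}),\qquad \eta=\frac DL .
\end{equation}
By (\ref{priv}), neither depends on $i$. The optimal cost $\eta^*$ is the infimum of $\eta$ over all schemes and message sizes.

\section{Main Result}\label{sec:main}

\begin{theorem}[Sun and Jafar \cite{BIA}]\label{thm}
With two messages and any number $N\ge2$ of databases, $\eta^*=1+\frac1N$.
\end{theorem}

We prove the lower bound for every scheme, linear or not, and every message distribution. We attain it exactly for uniform messages of $Nm$ bits, for every $m\geq1$. The next subsection is only an illustration. The complete proof is in Section \ref{sec:proof}.

\subsection{$N=3$ databases, $\eta^*=\frac43$}

\subsubsection{Achievability}
Let $W_1=(a_0,a_1,a_2)$ and $W_2=(b_0,b_1,b_2)$, and let each database serve the entries of its own column below.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
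 & Database 0 & Database 1 & Database 2\\ \hline
Row 0 & $\boldsymbol{a_0,\ b_0}$ & $a_2+b_0$ & $a_1+b_0$\\ \hline
Row 1 & $a_1,\ b_1$ & $\boldsymbol{a_0+b_1}$ & $a_2+b_1$\\ \hline
Row 2 & $a_2,\ b_2$ & $a_1+b_2$ & $\boldsymbol{a_0+b_2}$\\ \hline
\end{tabular}
\end{center}

Each row reveals $W_1$. The bold diagonal and its two cyclic shifts each reveal $W_2$. A random row and a random diagonal both meet each column in a uniformly random entry, so no database can tell them apart. Four symbols are downloaded to recover three.

\subsubsection{Converse}
In the table, row $r$ consists of $W_1$ and one surplus symbol $b_r$. The three surpluses have to make up all of $W_2$, because the rows cover the diagonal. The same accounting applies to any scheme. Put a retrieval of $W_2$ on the diagonal. By privacy, each of its entries can be completed to a row that retrieves $W_1$. Each row has surplus at most $D-L$, and so $3(D-L)\ge L$.

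\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Outer Bound}

\begin{lemma}[Array]\label{array}
For every PIR scheme there is a random array $Q=(Q_{r,j})_{r,j\in\mathbb{Z}_N}$, independent of $(W_1,W_2)$, in which each row has the law of $Q^{[1]}$ and the diagonal has the law of $Q^{[2]}$.
\end{lemma}

{\it Proof:} Independently of the messages, draw the diagonal from the law of $Q^{[2]}$. Then complete each row $r$ by drawing from the law of $Q^{[1]}$ conditioned on its $r$-th entry being $Q_{r,r}$. By (\ref{priv}), $Q_{r,r}$ has the law of $Q_r^{[1]}$. Hence this conditioning is well defined, and the row has the law of $Q^{[1]}$. \hfill\QED

\medskip
Let $X_r=\big(f_j(Q_{r,j},W_1,W_2)\big)_{j\in\mathbb{Z}_N}$ be the answers to row $r$, and let $X=(X_r)_{r\in\mathbb{Z}_N}$. Jointly with the messages, each row is distributed as a retrieval of $W_1$, and the diagonal as a retrieval of $W_2$. So by (\ref{corr}), once $Q$ is given, each $X_r$ determines $W_1$ and $X$ determines $W_2$. Therefore
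\begin{align}
ND&\ge\sum_r H(X_r\mid Q) \label{s1}\\
&=NL+\sum_r H(X_r\mid W_1,Q) \label{s2}\\
&\ge NL+H(X\mid W_1,Q) \label{s3}\\
&\ge NL+L. \label{s4}
\end{align}
Step (\ref{s1}) holds because $H(X_r\mid Q)\le H(X_r)=H(A^{[1]})\le D$. Step (\ref{s2}) is the chain rule, since $(X_r,Q)$ determines $W_1$ and $H(W_1\mid Q)=L$. Step (\ref{s3}) is subadditivity. Step (\ref{s4}) holds because $(X,Q)$ determines $W_2$ and $H(W_2\mid W_1,Q)=L$. Dividing by $NL$ gives $\eta\ge1+\frac1N$.

\subsection{Inner Bound}

Let $W_1=(a_r)_{r\in\mathbb{Z}_N}$ and $W_2=(b_r)_{r\in\mathbb{Z}_N}$ consist of independent uniform $m$-bit symbols, added bitwise modulo $2$, so that $L=Nm$. A query is an element $r\in\mathbb{Z}_N$. To this query, Database $0$ replies with $(a_r,b_r)$, and Database $j\ne0$ replies with $a_{r-j}+b_r$. The user draws $s$ uniformly from $\mathbb{Z}_N$.

\begin{itemize}
\item For $W_1$, the user sends $s$ to every database. The answers are $(a_s,b_s)$ and $a_{s-j}+b_s$ for all $j\neq0$. Subtracting $b_s$ from the sums yields the rest of $W_1$.
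\item For $W_2$, the user sends $s+j$ to Database $j$. The answers are $(a_s,b_s)$ and $a_s+b_{s+j}$ for all $j\ne0$. Subtracting $a_s$ from the sums yields the rest of $W_2$.
\end{itemize}

In both cases each query is uniform on $\mathbb{Z}_N$, which gives (\ref{priv}). The answers comprise $N+1$ symbols, so $D\le(N+1)m$ and $\eta\le1+\frac1N$. This proves Theorem \ref{thm}. \hfill\QED

\section{Discussion}\label{sec:disc}

The same argument covers the usual variations of the model.

\emph{Counting downloaded bits.} Step (\ref{s1}) remains true with $D$ replaced by the possibly smaller quantity $\sum_jH(A_j^{[1]}\mid Q_j^{[1]})$. The lower bound therefore also applies to the expected number of bits downloaded, when the answers to each query are encoded by a prefix-free code.

\emph{Decoding errors.} Suppose that the entropies in (\ref{corr}) are only at most $\delta$. Then $I(X_r;W_1\mid Q)$ and $I(X;W_2\mid W_1,Q)$ are at least $L-\delta$, and the chain gives $ND\ge(N+1)(L-\delta)$. For uniform messages and error probability $\epsilon$, Fano's inequality allows $\delta=1+\epsilon L$. Vanishing error thus does not lower the asymptotic cost.

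\emph{Other message lengths.} Padding $L$-bit messages with zeros gives a download of $(N+1)\lceil L/N\rceil$ bits, so the cost tends to $1+\frac1N$ along all lengths.

We have treated only $K=2$, the scope of the theorem in \cite{BIA}. For more messages the optimal cost is $1+\frac1N+\dots+\frac1{N^{K-1}}$, for which we refer to \cite{Capacity,TSC}.

\end{document}
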